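\documentclass{amsart}
\usepackage{amssymb,mathrsfs,tikz-cd}
\usepackage[margin=1.3in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{introfalse}{Theorem \ref{thm:not.full}}
\newtheorem*{intromain}{Theorem \ref{thm:main}}
\newtheorem*{introembedding}{Corollary \ref{cor:embedding}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\I}{\mathbb{I}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cS}{c\mathscr{S}}
\newcommand{\UU}{\mathscr{U}}
\newcommand{\TT}{\mathscr{T}}
\newcommand{\LL}{\mathscr{L}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\Unif}{Unif}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\colim}{colim}

\title{The Lipschitz homotopy category and its uniform realization}
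\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
This paper corrects and reproves a theorem of Krishnan and Ogle, according to which uniform realization embeds the Lipschitz homotopy category of cubical sets fully and faithfully into the uniform homotopy category.
The theorem is false as stated: there is a uniform map between realizations of locally finite cubical sets that is not homotopic to any Lipschitz map.
The theorem holds for all cubical sets once uniform maps are replaced by Lipschitz maps, and it holds as stated for finite-dimensional targets.
The proof lifts small Lipschitz cubes to single cubes by bisection and then applies explicit formulas that commute with maxima.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
Informally, a homotopy theory of geometric objects should remember how much a map stretches.
One can require maps and homotopies to be Lipschitz, or only uniformly continuous.
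Krishnan and Ogle \cite{KO} construct a homotopy category for each requirement: the \textit{Lipschitz homotopy category} $h_\infty(\cS)$ of cubical sets and the \textit{uniform homotopy category} $h_\infty\UU$ of uniform spaces.
The first is defined by combinatorial mapping complexes $\langle B,C\rangle$, whose vertices are maps out of finite subdivisions of $B$.
Gluing cubes with their $\ell_\infty$ metrics turns a cubical set $C$ into a metric space $|C|$.
The main theorem of that paper \cite[Corollary 3.29]{KO}, deduced from a comparison of mapping complexes \cite[Theorem 3.26]{KO}, asserts that $|-|$ induces a full and faithful functor $h_\infty(\cS)\to h_\infty\UU$ lying over the classical equivalence of homotopy categories.

That theorem cannot be proved at full strength, because it is false.
Glue the face $t_1=0$ of an $n$-cube to the face $t_n=1$.
A segment of length $1/n$ then closes up to an essential loop [Example \ref{eg:loops}].
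As $n$ grows, a uniform map can wind around these loops as often as it likes, while a Lipschitz map cannot.

\begin{introfalse}
There exist connected, locally finite cubical sets $B,C$, with $B$ one-dimensional, such that $h_\infty(\cS)(B,C)\to h_\infty\UU(|B|,|C|)$ is not surjective.
\end{introfalse}

This paper gives a short proof of two corrected forms of the theorem.
The first keeps all cubical sets and uses Lipschitz maps.
The second keeps uniform maps and bounds the dimension of the target.
Write $\Lip(B,C)\subset\Unif(B,C)$ for the cubical sets whose $n$-cubes are, respectively, the Lipschitz and the uniform maps $|B|\times\I^n\to|C|$.

\begin{intromain}
Let $B,C$ be cubical sets with $B$ connected.
\begin{enumerate}
\item A zigzag of classical weak equivalences, natural in $B$ and $C$, joins $\langle B,C\rangle$ to $\Lip(B,C)$.
\item The inclusion $\Lip(B,C)\subset\Unif(B,C)$ is a classical weak equivalence if $C$ is finite-dimensional or $B$ is finite.
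\end{enumerate}
\end{intromain}

Let $\LL$ be the category of cubical sets and Lipschitz homotopy classes of Lipschitz maps between their realizations, where Lipschitz constants may depend on the component.

\begin{introembedding}
Realization induces an isomorphism $h_\infty(\cS)\cong\LL$ and a square
\[
\begin{tikzcd}
h_\infty(\cS)\ar[r]\ar[d] & h_\infty\UU\ar[d]\\
h(\cS)\ar[r,"\simeq"'] & h\TT
\end{tikzcd}
\]
over the classical homotopy categories, commutative up to natural isomorphism.
The top functor is bijective on morphisms $B\to C$ if each component of $C$ is finite-dimensional or each component of $B$ is finite.
In particular, it is full and faithful on finite-dimensional cubical sets.
\end{introembedding}

The proof rests on one observation: a formula in the coordinates of a cube is compatible with all gluings as soon as it preserves $0$, $1$ and maxima.
Collapsing a collar, rounding to a vertex, interpolating and smoothing are all given by such formulas.
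The one substantial step shows that a small Lipschitz cube in $|C|$ lifts canonically to a single cube of $C$ after a collar is collapsed [Proposition \ref{prop:lift}].
No triangulations, stars, supports, model structures or categories of (co)fibrant objects are needed.
The only outside inputs are the Eilenberg--Zilber lemma and the homotopy invariance of mapping telescopes.

Several ideas come from earlier work.
The framework is that of \cite{KO}, which contains the only other argument for the comparison known to us.
Collapsing a collar and then working naturally in each cube is the strategy of Krishnan's directed approximation theorems \cite{K1,K2}.
Our interpolation $J_\tau$ is a continuous form of the homotopy through joins in \cite[Lemma 3.1]{KO}.
Isbell developed finite-dimensional uniform polyhedra \cite{Isbell}.
Melikhov extended that theory, including an approximation theorem, to infinite dimensions, and found essential loops of arbitrarily small diameter in a different $\ell_\infty$ complex \cite[\S1.3]{Melikhov}.
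The gluing in our example is one of those in the James construction on a circle \cite{James}.
The normal form argument is Milnor's \cite{Milnor}, the action of monotone maps of $\I$ on realizations is familiar from \cite{Drinfeld}, and the smoothing formula is McShane's \cite{McShane}.
Grids like those below describe classical homotopy groups, without metric control, in \cite{CK,KT}.

\subsection{Outline}
Section \S\ref{sec:geometry} constructs the lifts, the smoothing and the counterexample.
Section \S\ref{sec:homotopy} recalls the homotopy categories and compares them.

\subsection{Conventions}
Let $\I=[0,1]$ and $[1]=\{0<1\}$.
Metrics may take the value $\infty$.
Products, and in particular subsets of $\R^n$, carry the supremum metric.
A \textit{uniform map} is a uniformly continuous map.
Write $\Lip_\lambda(V,X)$ for the set of $\lambda$-Lipschitz maps $V\to X$.
A \textit{classical weak equivalence} of cubical sets is a cubical function whose CW realization is a homotopy equivalence.
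Numbered references to \cite{KO} follow the arXiv version of September 2021.

\section{Geometry}\label{sec:geometry}
Section \S\ref{sub:cubical} realizes cubical sets with coefficients in a semilattice.
Section \S\ref{sub:metric} takes the coefficients to be Lipschitz functions in order to lift small cubes.
Section \S\ref{sub:uniform} compares uniform maps with Lipschitz maps.

\subsection{Cubical}\label{sub:cubical}

\subsubsection{The site}
The category $\square$ has objects $[1]^n$.
Its morphisms are generated by inserting a coordinate $0$ or $1$, deleting a coordinate, and replacing two adjacent coordinates by their maximum.
Call a composite of maps of the first kind a \textit{face}, and a composite of maps of the other two kinds a \textit{degeneracy}.
\textit{Cubical sets} and \textit{cubical functions} form the category $\cS$ of presheaves on $\square$.
Write $\otimes$ for the usual tensor product, $\square^n$ for the representables, and $(-)^B$ for the right adjoint to $B\otimes-$.
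We use two standard facts \cite{GM}, \cite[\S1.2]{DKLS}.
Each $\square$-morphism is uniquely a degeneracy followed by a face.
Each cube of a cubical set is uniquely of the form $\kappa\pi$ with $\kappa$ non-degenerate and $\pi$ a degeneracy (the Eilenberg--Zilber lemma).

\subsubsection{Coefficients}
A \textit{semilattice} will mean a sup-semilattice with distinct least and greatest elements, called its \textit{ends}.
A \textit{homomorphism} preserves $\vee$ and both ends.
The formulas defining $\square$ act on the powers of any semilattice $\Lambda$ and commute with homomorphisms.
Hence the set
\[
C(\Lambda)=\Big(\coprod_m C_m\times\Lambda^m\Big)\Big/\,(\sigma\theta,t)\sim(\sigma,\theta t)
\]
is functorial in cubical sets $C$ and semilattices $\Lambda$.
Write $[\sigma,t]$ for the class of $(\sigma,t)$.

\begin{lem}\label{lem:normal}
Suppose that the greatest element of $\Lambda$ is not a join of two smaller elements.
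Then each element of $C(\Lambda)$ has a unique \emph{normal form}: a representative $(\kappa,t)$ with $\kappa$ non-degenerate and no $t_i$ an end.
\end{lem}
\begin{proof}
Call a tuple \textit{interior} if none of its entries is an end.
By hypothesis, degeneracies preserve interior tuples.
Given $(\sigma,t)$, write uniquely $t=\phi t^\circ$ with $\phi$ a face and $t^\circ$ interior, and $\sigma\phi=\kappa\pi$.
Then $N(\sigma,t)=(\kappa,\pi t^\circ)$ is a normal form equivalent to $(\sigma,t)$, and $N$ fixes normal forms.
To see that $N$ is constant on classes, factor $\theta\phi=\phi'\pi'$ and $\sigma\phi'=\kappa'\pi''$.
Both $N(\sigma\theta,t)$ and $N(\sigma,\theta t)$ equal $(\kappa',\pi''\pi't^\circ)$.
\end{proof}

\subsubsection{Subdivisions}
For $k\geqslant1$ let $Z_k=\{0,1,\ldots,2^k\}$.
Its usual order makes $Z_k$ a semilattice, so that $\square$ acts on its powers.
It also carries the \textit{zigzag order} $0\prec1\succ2\prec\cdots$, to which the words \textit{monotone} and \textit{interval} will refer.
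The poset $Z_{k+1}^n$ is the poset of closed cells, under inclusion, of the grid of mesh $2^{-k}$ on $\I^n$.
Let $q_W:\I^{\dim W}\to W$ be the increasing affine parametrization of such a cell.
A check on generators shows that each $\square$-morphism $\theta$ maps $W$ onto a cell $\theta W$, that this is its action on $Z_{k+1}^n$, and that
\begin{equation}\label{eq:grid}
\theta q_W=q_{\theta W}\theta'\quad\text{for some $\square$-morphism $\theta'$.}
\end{equation}
In particular, $\square$ acts by monotone maps.

For an interval $F\subset Z_k^n$, let $[1]^F$ be the semilattice of monotone maps $F\to[1]$.
Let $(E_kC)_n$ be the set of families $y=(y_F)$, with $y_F\in C([1]^F)$ for each interval $F\subset Z_k^n$, that are compatible with restriction.
Monotone maps carry intervals into intervals and therefore pull back such families.
Thus $E_kC$ is a cubical set.
A \textit{reparametrization} is a surjection $\mu:Z_l\to Z_k$ preserving both orders.
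It induces a cubical function $\mu^*:E_kC\to E_lC$.

\begin{defn}\label{defn:mapping}
For connected $B$, let $\langle B,C\rangle=\colim_k(E_kC)^B$, taken along the reparametrizations $Z_{k+1}\to Z_k$, $i\mapsto\max(i-2^k,0)$.
\end{defn}

\begin{rem}
This is \cite[Definition 2.12]{KO}, with the cubical set denoted there by $\mathfrak{ex}^kC^\sharp$ written out as $E_kC$.
Indeed $C^\sharp_n=C([1]^{[1]^n})$, and the intervals of $Z_k^n$ are the cubes of the $k$-fold subdivision of $\square^n$.
Writing it out avoids a small difficulty.
The subdivision of $\max:[1]^2\to[1]$ is a minimum on one of its four squares, so it acts on $C^\sharp$ but is not a cubical function.
Any other choice of reparametrizations would serve equally well below.
\end{rem}

\subsection{Metric}\label{sub:metric}

\subsubsection{Realizations}
Let $|C|=C(\I)$, and write $|\sigma|:\I^m\to|C|$ for the map $t\mapsto[\sigma,t]$.
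A \textit{chain} is a finite sequence of steps, each from some $[\sigma,t]$ to some $[\sigma,t']$ and of length $|t-t'|$.
The distance $d(x,y)$ is the infimum of the lengths of chains from $x$ to $y$.
A map out of $|C|$ is therefore $\lambda$-Lipschitz if it is so on each cube, or if it is so locally.
Moving in one factor at a time shows that the natural bijection $|B\otimes K|\to|B|\times|K|$ is bi-Lipschitz.
Let $S_\lambda C$ be the cubical set with
\[
(S_\lambda C)_n=\Lip_\lambda(\I^n,|C|).
\]
Cubical functions $B\to S_\lambda C$ are the same as $\lambda$-Lipschitz maps $|B|\to|C|$.

Let $\I_r=[r,1-r]$.
The following maps are homomorphisms.
\begin{align*}
c_r&:\I\to\I_r && \text{the nearest-point retraction} && 0\leqslant r<\tfrac12\\
h&:\I\to\I && h(t)=3c_{1/3}(t)-1\\
h_\tau&:\I\to\I && h_\tau(t)=(1-\tau)t+\tau h(t) && 0\leqslant\tau\leqslant1\\
J_\tau&:\I^2\to\I && J_\tau(t,t')=\max\big(\min(t,2-\tau),\min(t',\tau)\big) && 0\leqslant\tau\leqslant2
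\end{align*}
So are the restrictions of $c_r$ to $\I_a$ for $a\leqslant r$, and of $h$ to $\I_a$ for $a\leqslant\frac13$.
The $h_\tau$ form a homotopy from $\id$ to $h$ on $|C|$ that is $3$-Lipschitz in space and $\frac13$-Lipschitz in $\tau$.
The map $J$ is $1$-Lipschitz in $(t,t',\tau)$, with $J_0(t,t')=t$ and $J_2(t,t')=t'$.

Call $r$ a \textit{$\delta$-gap} for $x\in|C|$ if $0<3\delta\leqslant r\leqslant\frac13$ and each coordinate in the normal form of $x$ is at distance at least $3\delta$ from $r$ and from $1-r$.
Each point has arbitrarily small gaps.

\begin{lem}\label{lem:local}
Let $r$ be a $\delta$-gap for $x$.
On the open $\delta$-ball about $x$, the normal form of $c_ry$ is $[\kappa,p(y)]$ with $\kappa$ independent of $y$ and $p$ $1$-Lipschitz.
\end{lem}
\begin{proof}
Consider a step of length $\ell$ from $y=[\sigma,s]$ to $y'=[\sigma,s']$, and let $a+\ell\leqslant r$.
Let $\phi$ be the face containing $c_as$ in its interior, and write $\sigma\phi=\kappa\pi$.
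Let $t,t'$ be the images under $\pi$ of those coordinates of $s,s'$ that are free in $\phi$.
Then $c_ay$ has normal form $[\kappa,t]$ and $|t-t'|\leqslant\ell$.
The point $c_{a+\ell}s'$ still lies in the face $\phi$, so $c_{a+\ell}y'=[\kappa,c_{a+\ell}t']$.
Induction along a chain now gives the following.
\begin{itemize}
\item[$(*)$] Let $c_ay$ have normal form $[\kappa,t]$ with all $t_i\in\I_b$.
If a chain of length $\ell$ joins $y$ to $y'$, with $a+2\ell<b$ and $a+\ell\leqslant r$, then $c_{a+\ell}y'$ has normal form $[\kappa,t']$ with $|t-t'|\leqslant\ell$.
\end{itemize}
The normal coordinates of $c_{r-3\delta}x$ are among those of $x$ and therefore lie in $\I_{r+3\delta}$.
By $(*)$, for $y$ in the ball $c_{r-2\delta}y$ has normal form $[\kappa,p(y)]$ with coordinates in $\I_{r+2\delta}$.
This is also the normal form of $c_ry$.
Applying $(*)$ to chains of length less than $2\delta$ between points $y,y'$ of the ball gives $|p(y)-p(y')|\leqslant d(y,y')$.
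\end{proof}

Taking $r$ small shows that $d$ separates points.
The lemma also shows that $h=|\kappa|\circ hp$ near $x$, so that $h$ is continuous from the metric topology to the CW topology.
The homotopy $h_\tau$ is continuous in each topology.
Hence the identity from the CW realization to $|C|$ is a homotopy equivalence (cf.\ \cite{Dowker}).

\subsubsection{Lifts}
A \textit{$\lambda$-chart of level $r$} on a non-empty metric space $V$ is an element of $C(\Lip_\lambda(V,\I_r))$.
It has a \textit{value} in $C(\I_r)$ at each point of $V$.
Charts can be restricted to subspaces and, by applying $c_{r'}$, regarded at any level $r'$ with $r\leqslant r'<\frac12$.
Call a chart \textit{flat} if it has a representative in which each coordinate is either constantly an end or nowhere an end.
For such a representative, the face and degeneracy in the proof of Lemma \ref{lem:normal} are the same at all points of $V$.
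So a flat chart is represented by the normal forms of its values, and
\begin{equation}\label{eq:flat}
\text{flat charts with the same values are equal.}
\end{equation}

Fix $\epsilon=2^{-5}$.
In the rest of \S\ref{sub:metric}, a chart is an $\epsilon$-chart.
A \textit{box} is a product of compact real intervals.
Its \textit{halves} are the boxes obtained by bisecting every side.

\begin{lem}\label{lem:glue}
Let $W$ be a box and let $r'=r+\frac12\epsilon\diam W<\frac12$.
\begin{enumerate}
\item Two charts of level $r$ on $W$ that agree on each half agree at level $r'$.
\item Charts of level $r$ on the halves of $W$ that agree on overlaps are, at level $r'$, restrictions of a chart on $W$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $z$ be the center of $W$.
For a box $V$ with $z\in V\subset W$, let $\Gamma(V)$ be the image of the homomorphism $s\mapsto(s(z),c_{r'}s)$ on $\Lip_\epsilon(V,\I_r)$.
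If $s(z)$ is an end, then $c_{r'}s$ is constantly the corresponding end.
So an element of $\Gamma(V)$ is an end exactly when its first component is.
Therefore Lemma \ref{lem:normal} applies to $\Gamma(V)$, and restriction to a smaller $V$ preserves normal forms.
Taking the normal form in $C(\Gamma(V))$ and then second components assigns to each chart on $V$ a preferred representative $(\kappa,s)$ at level $r'$, compatibly with restriction.

All halves, and hence all overlaps, contain $z$.
In (1), the two preferred representatives agree on each half and so are equal.
In (2), the preferred representatives agree on overlaps and so patch together.
The patched coordinates are $\epsilon$-Lipschitz because $W$ is convex.
\end{proof}

\begin{prop}\label{prop:lift}
Each $\epsilon$-Lipschitz map $g:\I^n\to|C|$ determines an element
\[
\xi(g)\in C(\Lip_1(\I^n,\I))
\]
with values $hg$, naturally in $C$ and in $\square$-objects $[1]^n$.
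If $g=|\sigma|s$ with $s$ $\epsilon$-Lipschitz, then $\xi(g)=[\sigma,hs]$.
\end{prop}
\begin{proof}
Call a chart of level $r$ on a box $W\subset\I^n$ a \textit{lift} if its values are those of $c_rg$.
Call a box \textit{dyadic in $W$} if it arises from $W$ by repeatedly taking halves.

\textit{Uniqueness.}
We claim that two lifts of level $r$ on $W$ agree at level $r_1+\epsilon\diam W$ whenever $r_1>r$ and that level is less than $\frac12$.
Choose representatives.
Given $z\in W$, choose $b\in(r,r_1]$ so that no coordinate of either representative equals $b$ or $1-b$ at $z$.
At level $b$ both lifts are flat near $z$, and so agree near $z$ by \eqref{eq:flat}.
By compactness, the statement
\[
\text{the lifts agree on $V$ at level $r_1+\epsilon\diam V$}
\]
holds for all sufficiently small dyadic boxes $V$.
It passes from the halves of $V$ to $V$ [Lemma \ref{lem:glue}(1)].
Hence it holds for $W$.

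\textit{Existence.}
We claim that each box $V$ dyadic in $\I^n$ has a lift of level $\frac18+3\epsilon\diam V$.
Near any point $z$, a gap $r\leqslant\frac18$ for $g(z)$ provides the lift $[\kappa,pg]$ [Lemma \ref{lem:local}].
So the claim holds for all sufficiently small $V$.
Suppose it holds for the halves of a box of diameter $D>0$.
Their lifts have level $a=\frac18+\frac32\epsilon D$.
They agree on overlaps at level $a+\epsilon D$ by uniqueness.
They therefore glue at level $a+\frac32\epsilon D=\frac18+3\epsilon D$ [Lemma \ref{lem:glue}(2)].

Thus $g$ has a lift of level $\frac14$ on $\I^n$, and any two such lifts agree at level $\frac13$.
Let $\xi(g)$ be their common image under $h$.
Cubical functions and $\square$-morphisms carry lifts to lifts, which gives naturality.
If $g=|\sigma|s$, then $[\sigma,c_{1/4}s]$ is a lift.
\end{proof}

\subsection{Uniform}\label{sub:uniform}
The losses in the bisection argument are summable because $g$ is Lipschitz.
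For a map that is only uniform, a bound on the dimension can replace bisection.

\subsubsection{Bounded dimension}

\begin{lem}\label{lem:atlas}
Let $C$ be finite-dimensional.
There exist $\delta>0$ and, on each non-empty $U\subset|C|$ of diameter less than $\delta$, a $1$-chart $\chi_U$ of level $\frac13$ with value $c_{1/3}y$ at each $y\in U$.
These charts are compatible with restriction.
\end{lem}
\begin{proof}
Let $\delta=1/(100(\dim C+1))$.
Any two points have a common $\delta$-gap in $[\frac16,\frac13]$, because each of their at most $2\dim C$ normal coordinates excludes a set of length at most $6\delta$.
A point $x\in U$ and a $\delta$-gap $r$ for $x$ give a flat chart $[\kappa,p]$ on $U$ [Lemma \ref{lem:local}].
Let $\chi_U$ be this chart at level $\frac13$.

Let $r'>r$ be another $\delta$-gap for $x$.
The coordinates of $p(x)$ are among the normal coordinates of $x$, and $p$ stays within $\delta$ of $p(x)$.
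So $[\kappa,p]$ is still flat at level $r'$, and $\chi_U$ is independent of $r$ by \eqref{eq:flat}.
A common gap and \eqref{eq:flat} show that $\chi_U$ is independent of $x$.
Compatibility with restriction follows by choosing $x$ in the smaller set.
\end{proof}

\begin{prop}\label{prop:smooth}
Let $f:|A|\to|C|$ be uniform for the metrics, with $C$ finite-dimensional or $A$ finite.
There is a uniform homotopy from $f$ to a Lipschitz map.
Its pullback along a cubical function $A'\to A$ is Lipschitz whenever the pullback of $f$ is.
\end{prop}
\begin{proof}
The homotopy $h_\tau f$ has the required properties, so it suffices to deform $hf$.

Let $C$ be finite-dimensional.
Choose $\eta>0$ so that $f$ maps balls of radius $2\eta$ to sets of diameter less than $\delta$ [Lemma \ref{lem:atlas}].
On the $2\eta$-ball $V$ about $x\in|A|$, let $[\sigma,s]$ be the pullback along $f$ of a representative of $h\chi_{f(V)}$.
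For $d(x,y)<\eta$ and $0\leqslant\tau\leqslant2$ define, coordinate by coordinate,
\[
\bar s(y)=\sup_{y'\in V}\big(s(y')-d(y,y')/\eta\big),\qquad H(y,\tau)=\big[\sigma,J_\tau(s(y),\bar s(y))\big].
\]
The map $s\mapsto\bar s(y)$ is a homomorphism and depends only on the restriction of $s$ to the $\eta$-ball about $y$.
So $H(y,\tau)$ is independent of $x$ and of the representative.
For $d(x,y)<\eta$,
\[
d\big(H(x,\tau),H(y,\tau')\big)\leqslant\max\big(3d(fx,fy),\ d(x,y)/\eta,\ |\tau-\tau'|\big).
\]
Thus $H$ is uniform, and Lipschitz wherever $f$ is.
It starts at $hf$ and ends at a map that is locally $[\sigma,\bar s]$ and hence $\eta^{-1}$-Lipschitz.

Let $A$ be finite.
Cover the compact image of $f$ by finitely many balls as in Lemma \ref{lem:local}, and let $C'\subset C$ be generated by their cubes $\kappa$.
On each ball, $h=|\kappa|\circ hp$ is a $3$-Lipschitz map to $|C'|$.
So $hf$ is a uniform map to $|C'|$ that is Lipschitz wherever $f$ is, and the first case applies to it.
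\end{proof}

\subsubsection{Unbounded dimension}

\begin{eg}\label{eg:loops}
For $n\geqslant1$ let $T_n$ be the quotient of $\square^n$ that identifies the faces $t_1=0$ and $t_n=1$:
\[
|T_n|=\I^n\big/\,(0,t_1,\ldots,t_{n-1})\sim(t_1,\ldots,t_{n-1},1).
\]
The sum of the coordinates defines an $n$-Lipschitz map $w_n:|T_n|\to\R/\Z$ that vanishes on vertices.
The path
\[
\gamma_n(t)=\tfrac1n\,(t,\ 1+t,\ \ldots,\ n-1+t),\qquad 0\leqslant t\leqslant1,
\]
is $\frac1n$-Lipschitz.
It runs from $(0,\frac1n,\ldots,\frac{n-1}n)$ to $(\frac1n,\ldots,\frac{n-1}n,1)$ and so is a loop in $|T_n|$.
The loop $w_n\gamma_n$ has degree $1$.
\end{eg}

\begin{prop}\label{prop:counter}
There exist connected, locally finite cubical sets $B,C$, with $B$ one-dimensional, and a uniform map $f:|B|\to|C|$ that is not homotopic to a Lipschitz map.
\end{prop}
\begin{proof}
Start with the half-line $0\to1\to2\to\cdots$.
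At each vertex $n\geqslant1$, attach a loop consisting of one edge to form $B$, and attach $T_n$ by its vertex $(0,\ldots,0)$ to form $C$.
Let $f$ be the identity on the half-line.
On the three thirds of the $n$th loop, let $f$ run straight from the attaching vertex to $\gamma_n(0)$, traverse $\gamma_n$ exactly $n^2$ times, and run straight back.

Let $f_N$ agree with $f$, except that it rests at $\gamma_n(0)$ during the middle third of the $n$th loop for each $n>N$.
Then $f_N$ is $3N$-Lipschitz and within $1/N$ of $f$.
So $f$ is a uniform limit of Lipschitz maps and hence is uniform.

Extend $w_n$ by zero to an $n$-Lipschitz map on $|C|$.
Suppose that $g$ is $\lambda$-Lipschitz and homotopic to $f$.
On the $n$th loop, which has length $1$, the map $w_ng$ is $n\lambda$-Lipschitz and has degree $n^2$.
Thus $n^2\leqslant n\lambda$ for all $n$, which is impossible.
\end{proof}

\begin{rem}
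The example locates the gap in \cite{KO}.
Lemma 2.14 there asserts that the natural map from the double subdivision of $C$ to $C$ factors through a representable on the image of each cube.
But the cell $\prod_{i=1}^4[\frac{i-1}4,\frac i4]$ in the double subdivision of $T_4$ has the essential loop $\gamma_4$ as its diagonal.
The cubical sets $T_{2^k}$ show that no fixed number of subdivisions suffices.
\end{rem}

\section{Homotopy}\label{sec:homotopy}
Sections \S\ref{sub:hcubical} and \S\ref{sub:hcontinuous} recall definitions from \cite{KO}.
Section \S\ref{sub:comparisons} proves the main results.

\subsection{Cubical}\label{sub:hcubical}
Two cubical functions $D\to D'$ are \textit{homotopic} if a finite zigzag of cubical functions $D\otimes\square^1\to D'$ joins them.
Each functor $(-)^B$ preserves this relation.

A cubical function $\psi$ is a \textit{Lipschitz weak equivalence} if $\langle A,\psi\rangle$ is a classical weak equivalence for all connected $A$.
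In \cite{KO}, $\langle A,-\rangle$ is extended to disconnected $A$ as a product over components.
We read that product as a homotopy product, so that disconnected $A$ impose no further condition.
Inverting the Lipschitz weak equivalences gives $h_\infty(\cS)$.

\begin{lem}\label{lem:reparam}
Any two reparametrizations $Z_l\to Z_k$ induce cubical functions $E_kC\to E_lC$ that are homotopic, naturally in $C$.
\end{lem}
\begin{proof}
Suppose first that $\mu\preceq\mu'$ pointwise.
Consider the map $Z_l^n\times Z_l\to Z_k^n$ that applies $\mu$ when the last coordinate is $0$ and $\mu'$ otherwise.
It is monotone and natural in $[1]^n$, so it induces a homotopy from $\mu^*$ to $\mu'^*$.

In general, a reparametrization is given by the positions $j_0<j_1<\cdots$ after which it steps from $i$ to $i+1$, subject only to $j_i\equiv i\pmod 2$.
Lowering the first $j_i>i$ by $2$ changes two values from $i$ to $i+1$, and so yields a pointwise comparable reparametrization.
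Repeating this leads to the reparametrization with $j_i=i$ for all $i$.
\end{proof}

\subsection{Continuous}\label{sub:hcontinuous}
The category $\LL$ has cubical sets as objects, and $\LL(B,C)=\prod_i\pi_0\Lip(B_i,C)$, where the $B_i$ are the components of $B$.

The category $\UU$ consists of the separated uniform colimits of connected, locally connected metric spaces, and is enriched in spaces \cite[\S2.3]{KO}.
Only two features of this setup matter here.
As an object of $\UU$, $|B|$ is the coproduct of the metric spaces $|B_i|$.
For connected $B$, the singular $n$-cubes of $\UU(|B|,Y)$ are the uniform maps $|B|\times\I^n\to Y$, so that $\Unif(B,C)$ is the singular cubical set of $\UU(|B|,|C|)$.
A \textit{uniform weak equivalence} is a map that each functor $\UU(|B|,-)$ sends to a weak homotopy equivalence.
Inverting these maps gives $h_\infty\UU$.

\subsection{Comparisons}\label{sub:comparisons}

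\subsubsection{Cubical approximations}
Piecewise linear extension turns combinatorial cubes into Lipschitz cubes.
Rounding a lift goes the other way.

\begin{lem}\label{lem:approx}
For $k\geqslant1$ there are cubical functions
\[
u:E_kC\to S_{2^k}C,\qquad v:S_{2^k}C\to E_{k+6}C
\]
such that $vu$ is induced by a reparametrization and $uv$ is homotopic to the inclusion $S_{2^k}C\subset S_{2^{k+6}}C$.
The functions and the homotopy are natural in $C$.
\end{lem}
\begin{proof}
\textit{The function $u$.}
For $z\in\I$ and $0\leqslant a<1$, let $[z]_a\in Z_k$ be the even integer within distance $a$ of $2^kz$ if there is one, and the nearest odd integer otherwise.
The map $[-]_a$ is a homomorphism, which we apply coordinatewise.
Let $|F|\subset\I^n$ be the convex hull of $2^{-k}F$ for an interval $F\subset Z_k^n$.
For $\alpha\in[1]^F$, define $\hat\alpha:|F|\to\I$ by
\[
\hat\alpha(z)>a\iff\alpha([z]_a)=1\qquad(0\leqslant a<1).
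\]
This function is a maximum of minima of the distances from the $2^kz_i$ to $2\Z$, and so is $2^k$-Lipschitz.
The map $\alpha\mapsto\hat\alpha$ is a homomorphism that commutes with restrictions and with $\square$-morphisms.
If $y_F=[\sigma,\alpha]$, let $u(y)=[\sigma,\hat\alpha]$ on $|F|$.

\textit{The function $v$.}
Let $g\in(S_{2^k}C)_n$, and identify $Z_{k+6}^n$ with the poset of cells $W$ of the grid of mesh $2^{-k-5}$.
Each $gq_W$ is $\epsilon$-Lipschitz.
Write $\xi(gq_W)=[\sigma,s]$ [Proposition \ref{prop:lift}] and regard $s$ as defined on $W$.
For cells $W'\subset W$ define, coordinate by coordinate,
\[
(Rs)(W')=1\iff\max_{W'}s>\tfrac12.
\]
Then $Rs$ is a monotone function with values in a power of $[1]$, and $R$ is a homomorphism.
Let $v(g)$ be $[\sigma,Rs]$ on each interval with greatest element $W$.
By \eqref{eq:grid} and the naturality of $\xi$, this family is compatible and $v$ is a cubical function.

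\textit{The composite $vu$.}
Let $g=u(y)$.
Each cell $W$ lies in some $|F|$.
If $y_F=[\sigma,\alpha]$, we may take $s=h\hat\alpha$ on $W$ [Proposition \ref{prop:lift}].
Since $h(t)>\frac12$ exactly when $t>\frac12$, it follows that $Rs=\alpha\mu$, where $\mu(W)$ is the $\preceq$-greatest value of $[-]_{1/2}$ on $W$.
In each coordinate $\mu$ is the same reparametrization $Z_{k+6}\to Z_k$.
Hence $vu=\mu^*$.

\textit{The composite $uv$.}
Deform $g$ to $hg$ by $h_\tau g$.
Then deform $hg$ to $uv(g)$ by the formula
\[
(z,\tau)\mapsto\big[\sigma,J_\tau\big(s(z),\widehat{Rs}(z)\big)\big],\qquad z\in W,\quad 0\leqslant\tau\leqslant2.
\]
This formula is a homomorphism in $s$ and so is independent of the representative.
As with $v$, it is compatible with faces of $W$ and with $\square$-morphisms.
Both deformations are $2^{k+6}$-Lipschitz.
\end{proof}

\subsubsection{Extensions}
The next lemma allows each Lipschitz map to be written as a fraction of cubical functions.

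\begin{lem}\label{lem:extension}
For $k\geqslant0$, the cubical function $\iota:C\to S_{2^k}C$, $\sigma\mapsto|\sigma|$, is invertible in $\LL$.
Its inverse is the evaluation map $e[g,z]=g(z)$.
\end{lem}
\begin{proof}
Let $S=S_{2^k}C$.
The map $e$ is Lipschitz and $e|\iota|=\id$.
Because $h$ is Lipschitz homotopic to the identity, it suffices to find a Lipschitz homotopy from $\id_{|S|}$ to $|\iota|he$.

Let $g\in S_m$, and let $p:\I^a\to\I^m$ and $q:\I^b\to\I^m$ be $1$-Lipschitz.
The map $(z,w,\tau)\mapsto gJ_\tau(p(z),q(w))$ on $\I^{a+b}\times[0,2]$ is a pair of adjacent cubes of $S$.
Fixing $(z,w)$ gives a path $P(g;p,z;q,w)$ in $|S|$ from $[gp,z]$ to $[gq,w]$.
For $\square$-morphisms $\theta,\theta'$,
\begin{equation}\label{eq:paths}
\begin{aligned}
P(g\theta;p,z;q,w)&=P(g;\theta p,z;\theta q,w),\\
P(g;p\theta,z;q\theta',w)&=P(g;p,\theta z;q,\theta'w).
\end{aligned}
\end{equation}
The first identity holds because $J_\tau$ is a homomorphism, and the second by the definition of $|S|$.

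Consider $[g,z]\in|S|$.
Write $z=q(w)$, where $q=q_W$ for a cell $W$ of the grid of mesh $2^{-k-5}$, and write $\xi(gq)=[\sigma,s]$.
Concatenate three paths
\[
[g,z]\ \rightsquigarrow\ [gq,w]\ \rightsquigarrow\ [hgq,w]\ \rightsquigarrow\ [\,|\sigma|,s(w)]=|\iota|\big(hg(z)\big).
\]
The first is $P(g;\id,z;q,w)$.
The second runs through the cube $(w,\tau)\mapsto h_\tau gq(w)$, which lies in $S$ because $3\epsilon+\frac13\leqslant1$.
The third is $P(|\sigma|;s,w;\id,s(w))$.
By \eqref{eq:grid}, \eqref{eq:paths} and the naturality of $\xi$, these paths are independent of $W$ and of the representatives $(g,z)$ and $(\sigma,s)$.
On each $W$ they are Lipschitz in $(z,\tau)$, with a constant depending only on $k$.
So they form a Lipschitz homotopy.
\end{proof}

\subsubsection{Main results}

\begin{thm}\label{thm:main}
Let $B,C$ be cubical sets with $B$ connected.
\begin{enumerate}
\item A zigzag of classical weak equivalences, natural in $B$ and $C$, joins $\langle B,C\rangle$ to $\Lip(B,C)$.
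\item The inclusion $\Lip(B,C)\subset\Unif(B,C)$ is a classical weak equivalence if $C$ is finite-dimensional or $B$ is finite.
\end{enumerate}
\end{thm}
\begin{proof}
\textit{Proof of (1).}
Let $Y_k=(E_kC)^B$ and $L_k=(S_{2^k}C)^B$, so that $\langle B,C\rangle=\colim Y_k$ and $\Lip(B,C)=\colim L_k$.
The colimit of
\[
Y_1\xrightarrow{u}L_1\xrightarrow{v}Y_7\xrightarrow{u}L_7\xrightarrow{v}Y_{13}\to\cdots
\]
is at once the colimit of the $Y_{6j+1}$ along $vu$ and the colimit of the $L_{6j+1}$ along $uv$.
These bonding maps are naturally homotopic to the original ones [Lemmas \ref{lem:reparam}, \ref{lem:approx}].
A sequential colimit of cubical sets is weakly equivalent to its mapping telescope.
Homotopies between bonding maps give a zigzag of weak equivalences between telescopes, natural in the homotopies.
Hence (1).

\textit{Proof of (2).}
Let $K\subset\Unif(B,C)$ be a finite subcomplex.
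It parametrizes a uniformly equicontinuous family of maps $|B|\to|C|$, which varies continuously in the supremum metric over the compact space $|K|$.
So the evaluation map $|B\otimes K|\to|C|$ is uniform.
Smoothing it deforms $K$ into $\Lip(B,C)$ while keeping $K\cap\Lip(B,C)$ inside $\Lip(B,C)$ [Proposition \ref{prop:smooth}].
Each map from a disk to a CW complex lands in a finite subcomplex.
Hence the inclusion is surjective on components and all its relative homotopy groups vanish.
\end{proof}

\begin{cor}\label{cor:embedding}
Realization induces an isomorphism $h_\infty(\cS)\cong\LL$ and a square
\[
\begin{tikzcd}
h_\infty(\cS)\ar[r]\ar[d] & h_\infty\UU\ar[d]\\
h(\cS)\ar[r,"\simeq"'] & h\TT
\end{tikzcd}
\]
over the classical homotopy categories, commutative up to natural isomorphism.
The top functor is bijective on morphisms $B\to C$ if each component of $C$ is finite-dimensional or each component of $B$ is finite.
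In particular, it is full and faithful on finite-dimensional cubical sets.
\end{cor}
\begin{proof}
If $\psi$ is a Lipschitz weak equivalence, then each $\LL(A,\psi)$ is bijective [Theorem \ref{thm:main}(1)], so $\psi$ is invertible in $\LL$.
Conversely, an inverse in $\LL$ gives a homotopy inverse to $\Lip(A,\psi)$ for each connected $A$.
Thus the Lipschitz weak equivalences are exactly the cubical functions that are invertible in $\LL$.
Their realizations are uniform homotopy equivalences and classical homotopy equivalences.
This gives the functor $h_\infty(\cS)\to\LL$ and the square, which commutes by the comparison of topologies after Lemma \ref{lem:local}.

We compute hom-sets by a form of the Yoneda Lemma.
Let $T$ be a set-valued functor on a localization $\mathscr{H}$ of a category $\mathscr{X}$, and let $1\in Tb$.
Suppose that $G:T\to\mathscr{H}(b,-)$ is natural for $\mathscr{X}$-morphisms, with $G(1)=\id$ and $G(f)_*1=f$ for all $f$.
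Then $G$ is also natural for their formal inverses, so $G(\alpha_*1)=\alpha$ for all $\alpha$.
Hence $\alpha\mapsto\alpha_*1$ is a bijection $\mathscr{H}(b,-)\cong T$.

First take $\mathscr{H}=h_\infty(\cS)$ and $T=\LL(B,-)$.
Lipschitz maps $f_i:|B_i|\to|C|$ on the components of $B$ are cubical functions $B_i\to S_{2^{k_i}}C$ for large $k_i$.
Let $G(f)$ be the fraction
\[
B=\coprod_iB_i\longrightarrow\coprod_iS_{2^{k_i}}C\xleftarrow{\ \coprod\iota\ }\coprod_iC\longrightarrow C,
\]
whose backward arrow is a Lipschitz weak equivalence [Lemma \ref{lem:extension}].
It is unchanged by increasing the $k_i$, it is natural in $C$, and $G(\id)=\id$.
It realizes to $f$ because $e$ is inverse to $\iota$.
It depends only on the class of $f$: apply the construction to a homotopy, and note that the two ends $B\to B\otimes\square^1$ are sections of one Lipschitz weak equivalence.
Therefore $h_\infty(\cS)\cong\LL$.

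Next take $\mathscr{H}=h_\infty\UU$, $T=\pi_0\UU(|B|,-)$ and $G(f)=f$.
This $G$ is well defined because the projection $|B|\times\I\to|B|$ is a uniform weak equivalence.
The top functor is therefore given on hom-sets by
\[
\prod_i\pi_0\Lip(B_i,C)\to\prod_i\pi_0\Unif(B_i,C).
\]
Both $\Lip(B_i,-)$ and $\Unif(B_i,-)$ preserve coproducts.
So this map is bijective under either hypothesis [Theorem \ref{thm:main}(2)].
\end{proof}

\begin{thm}\label{thm:not.full}
There exist connected, locally finite cubical sets $B,C$, with $B$ one-dimensional, such that $h_\infty(\cS)(B,C)\to h_\infty\UU(|B|,|C|)$ is not surjective.
\end{thm}
\begin{proof}
Take $B,C,f$ from Proposition \ref{prop:counter}.
The classical homotopy class of each morphism in the image contains a Lipschitz map [Corollary \ref{cor:embedding}].
The class of $f$ does not.
\end{proof}

\begin{rem}
This failure does not depend on the positive results above or on our reading of the definitions.
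For the same $B$, call a homotopy class $|B|\to|D|$ \textit{combinatorial} if it comes from a vertex of $\langle B,D\rangle$.
Such a class contains a Lipschitz map, and the identity of $|B|$ is combinatorial.
Cubical functions $D\to D'$ preserve combinatorial classes.
So do inverses of Lipschitz weak equivalences, which are surjective on $\pi_0\langle B,-\rangle$ and which the square requires to be classical weak equivalences.
Hence no zigzag from $B$ to $C$ represents $f$.
The map $f$ also shows that the comparison in \cite[Theorem 3.26]{KO} is not surjective on components.
\end{rem}

\section{Conclusion}
Finite subdivision models Lipschitz homotopy for all cubical sets, and it models uniform homotopy when the target has bounded dimension.
We have not decided whether $h_\infty(\cS)\to h_\infty\UU$ is faithful in general.
Finite-dimensionality enters only through Lemma \ref{lem:atlas}, so the uniform comparison holds for every target with such a system of charts.
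We have not examined whether it holds for the infinite-dimensional targets that represent bounded cohomology in \cite[\S4]{KO}.
The passage there from cubical to uniform cohomology therefore needs a separate argument.

\end{document}
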